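# A short proof of robust Gaussian covariance estimation in nearly matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ye's theorem says that the covariance of a $d$-dimensional Gaussian can be estimated to Mahalanobis error $O(\varepsilon\log(1/\varepsilon))$ from $O(d^2/\varepsilon^2)$ samples, an $\varepsilon$-fraction of them corrupted, in nearly the time needed to compute the empirical covariance. We give a short, self-contained proof with a simpler algorithm. The algorithm whitens the data, repeatedly applies a one-dimensional filter along a random power-iteration direction, and starts again from the new estimate. Each pass halves the error, up to an additive $O(\varepsilon\log(1/\varepsilon))$.

## 1. Introduction

Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^d$, and let $\Sigma\succ0$ have condition number $\kappa$. An adversary inspects the vectors $\Sigma^{1/2}g_i$ and replaces at most $\varepsilon N$ of them arbitrarily. The result $x_1,\dots,x_N$, presented in any order, is an *$\varepsilon$-corrupted sample*.

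Let $T=T(N,d)$ be the number of operations that an arithmetic circuit uses to multiply a $d\times N$ matrix by its transpose. Real arithmetic, comparisons, square roots and Gaussian draws have unit cost.

**Theorem** (the main theorem of Li and Ye [LY20]). *There are a universal $\varepsilon_0>0$ and a randomized algorithm with the following property. Let $0<\varepsilon<\varepsilon_0$ and $N\ge d^2/\varepsilon^2$. Given only $\varepsilon$ and an $\varepsilon$-corrupted sample, with probability at least $0.99$ the algorithm outputs $\widehat\Sigma$ satisfying*
$$\|\Sigma^{-1/2}\widehat\Sigma\,\Sigma^{-1/2}-I\|_F=O(\varepsilon\log(1/\varepsilon))$$
*within time*
$$O\big(T\,\log(\kappa N)\,\log^3(N\log(\kappa N))\big)=\widetilde O\big(T(N,d)\log(2\kappa)\big).$$

A smaller constant in $N=\Omega(d^2/\varepsilon^2)$ is handled by enlarging $\varepsilon$ by a constant factor. If $\kappa$ is supplied, as it is in the pseudocode of [LY20], a cutoff makes the time bound hold on every run.

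### Previous work

Diakonikolas et al. [DKK+16] first achieved this error in polynomial time. Cheng, Diakonikolas, Ge and Woodruff [CDGW19] achieved time $\widetilde O(T\log\kappa)/\mathrm{poly}(\varepsilon)$. They repeatedly whiten the data and robustly estimate the mean of the outer products. This takes two phases, a coarse one and a fine one, with different mean estimators.

Li and Ye removed the factor $\mathrm{poly}(\varepsilon)$. They keep the two phases and import two filtering theorems from [DHL19], both based on matrix multiplicative weights. They implement these filters with polynomial approximations of matrix exponentials, Johnson–Lindenstrauss sketches and eigenvalue estimates.

Later work simplified fast filtering by replacing multiplicative weights with a trace-power potential [DKKLT21, DKPP22]. For robust PCA, [DKPP23] uses one random direction per round. The covariance estimator of [DKPP22] is designed for streaming and spends about $d^2$ time per sample, so it does not give the theorem.

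I know of no written proof of the theorem other than [LY20]. The shortest route I can assemble from the literature inserts the filter of [DKPP22] into the two phases of [CDGW19]. That route still uses sketches and eigenvalue estimates. It also needs a separate stability theorem with no logarithmic loss in the sample size, such as that of [ORT26].

### What is new

The contribution is the proof, which makes three simplifications.

1. **There is one phase.** A single routine, which is not told the current error $\eta$, reduces it to $\eta/2+O(\varepsilon\log(1/\varepsilon))$, however large $\eta$ is.
2. **The routine makes no spectral tests.** Its filter is safe in every direction, so it runs for a fixed number of rounds. One expectation inequality, valid for indefinite operators, proves progress. There are no regret bounds, matrix exponentials, sketches or eigenvalue estimates.
3. **The sample bound has a short direct proof.** A determinant computation controls fourth moments at $N=d^2/\varepsilon^2$, without nets, matrix concentration or minimax duality.

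Several ideas are borrowed. Iterated whitening and implicit outer products are used in [CDGW19]. Filtering, including centering at a median, comes from [DKK+16]. The potential and the random direction follow [DKKLT21, DKPP22, DKPP23], and inequality (7) adapts [JLT20, Lemma 7]. Truncating and passing to a large subset of the sample follows [DKP20]. Lemma 6 is a variant of the barrier method of [BSS12, SV13].

Beyond elementary linear algebra and probability, we use two textbook facts.

**Fact A** (Baur–Strassen [BS83]). If an arithmetic circuit of size $s$ computes a polynomial, then one of size $O(s)$ computes its gradient.

**Fact B** (symmetrization and contraction [LT91, Lemma 6.3 and Theorem 4.12]). If $Z_1,\dots,Z_N$ are i.i.d. in a Euclidean space and $\phi:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz, then
$$\mathbb E\sup_{\|A\|\le1}\Big|\frac1N\sum_i\phi(\langle A,Z_i\rangle)-\mathbb E\,\phi(\langle A,Z_1\rangle)\Big|\le4\ell\sqrt{\mathbb E\|Z_1\|^2/N}.$$

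## 2. The algorithm

Let $\mathrm{Sym}$ be the space of symmetric $d\times d$ matrices with the Frobenius inner product. Its dimension is $m\le d^2\le\varepsilon^2N$. A *unit* $A$ is an element of $\mathrm{Sym}$ with $\|A\|_F=1$. For $Z\in\mathrm{Sym}$, let $Z^{\otimes2}$ be the operator $A\mapsto\langle A,Z\rangle Z$. For an operator $H$ on $\mathrm{Sym}$, write $H[A]=\langle A,HA\rangle$. A scalar in an operator expression denotes that multiple of the identity.

We write $\|\cdot\|$ for the spectral norm of a matrix and put $\|M\|_S=\|S^{-1/2}MS^{-1/2}\|_F$. Set
$$L=4\ln(1/\varepsilon),\qquad \beta=1001\varepsilon,\qquad \theta=K_1\varepsilon L^2,\qquad \gamma=K_3\,\varepsilon L .$$
The universal constants $K_1,K_2,K_3\ge1$ are fixed below, in that order, and $\varepsilon_0$ is then taken small enough. All constants in $O(\cdot)$ are universal.

*Weights* are vectors $w\in[0,1/N]^N$, with total mass $|w|=\sum_iw_i$. Given $Y_1,\dots,Y_N\in\mathrm{Sym}$, define
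$$\mu_w=\frac1{|w|}\sum_iw_iY_i,\qquad H_w=\sum_iw_i(Y_i-\mu_w)^{\otimes2}-2 .$$
We subtract $2$ because that is the covariance operator of $g_ig_i^\top$ on $\mathrm{Sym}$.

> **Filter**$(w,A)$
> 1. If $A=0$, return $w$. Otherwise rescale $A$ to be unit.
> 2. Let $\hat a$ be a median of all $N$ numbers $a_i=\langle A,Y_i\rangle$. Put $\tau_i=(|a_i-\hat a|-3L)_+^2$.
> 3. Return $w_i'=w_i(1-s\tau_i)_+$, where $s\ge0$ is the least number for which $\sum_iw_i'\tau_i\le8\theta$.

> **Refine**$(S,p)$
> 1. Find $W$ with $WSW^\top=I$. Let $Y_i=Wx_ix_i^\top W^\top$, represented implicitly.
> 2. Put $w_i=1/N$ if $\operatorname{tr}Y_i\le N$, and $w_i=0$ otherwise.
> 3. Repeat $9p^2$ times: draw a standard Gaussian $\Gamma\in\mathrm{Sym}$ and set $w\leftarrow\mathrm{Filter}(w,H_w^{\,p}\,\Gamma)$.
> 4. Return $|w|^{-1}\sum_iw_ix_ix_i^\top$.

> **Main**
> 1. Let $S_1=\frac1N\sum x_ix_i^\top$, where the sum omits the $\lfloor\beta N\rfloor$ longest points.
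> 2. For $t=1,2,\dots$, compute $S_{t+1}=\mathrm{Refine}(S_t,\lceil\log_2(Nt)\rceil)$. Stop and output $S_t$ as soon as $\|S_{t+1}-S_t\|_{S_t}\le12\gamma$.

The next lemma contains all we need to know about the sample. It is proved in Section 5. Put $Z_i=g_ig_i^\top-I$.

**Lemma 1.** *For a suitable $K_1$, with probability at least $0.997$ there is a partition $[N]=G\sqcup B$ such that $|B|\le\beta N$, the points of $G$ are uncorrupted, and the following holds. For every unit $A$ and all weights with $\sum_Gw_i\ge1-2\beta$, the numbers $q_i=\langle A,Z_i\rangle$ satisfy*
$$\frac1N\sum_G(q_i^2-L^2)_+\le\theta,\qquad \sum_Gw_iq_i=O(\varepsilon L),\qquad \sum_Gw_iq_i^2=2+O(\varepsilon L^2).\tag{1}$$

In Sections 3 and 4 we fix such a sample, so the only randomness is the algorithm's.

Two consequences will be useful. Taking $A=uu^\top$ for unit vectors $u$ in the second estimate gives $\sum_Gw_ig_ig_i^\top\succeq I/2$. Taking uniform weights and $A=g_ig_i^\top/|g_i|^2$ in the third gives $(|g_i|^2-1)^2\le3N$ for $i\in G$. Hence, for weights as in the lemma,
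$$\sum_Gw_ix_ix_i^\top\succeq\Sigma/2,\qquad\text{and}\qquad |g_i|^2\le N/2\ \text{ for }i\in G.\tag{2}$$

## 3. One call to Refine halves the error

**Proposition 2.** *Let $S\succeq\Sigma/2$ and let $p\ge\log_2N$ be an integer. Then $S'=\mathrm{Refine}(S,p)$ always satisfies $S'\succeq\Sigma/2$. With probability at least $1-m4^{-p}$,*
$$\|S'-\Sigma\|_\Sigma\le\tfrac12\|S-\Sigma\|_\Sigma+\gamma .$$

Throughout this section, write
$$\eta=\|S-\Sigma\|_\Sigma,\qquad V=W\Sigma^{1/2},\qquad C=VV^\top,\qquad \Delta=\|C-I\|,\qquad \xi_i=Y_i-C .$$
Thus $C$ is the true covariance in whitened coordinates. Its eigenvalues are the reciprocals of those of $\Sigma^{-1/2}S\Sigma^{-1/2}$, which are at least $1/2$ and within $\eta$ of $1$. So the eigenvalues of $C$ lie in $[\frac1{1+\eta},2]$, and $\Delta\le\min(1,2\eta)$.

The maps $M\mapsto VMV^\top$ and $M\mapsto V^\top MV$ scale the Frobenius norm by a factor between the extreme eigenvalues of $C$. Since $\|M\|_S=\|WMW^\top\|_F$, the first map gives
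$$\frac{\|M\|_\Sigma}{1+\eta}\le\|M\|_S\le2\|M\|_\Sigma .\tag{3}$$
For $i\in G$ we have $\xi_i=VZ_iV^\top$. So for every unit $A$, the second map gives
$$\langle A,\xi_i\rangle=\nu q_i\quad(i\in G),\qquad 0<\nu\le2,\quad|\nu-1|\le\Delta.\tag{4}$$
Here $\nu=\|V^\top AV\|_F$, and the numbers $q_i=\langle V^\top AV/\nu,Z_i\rangle$ satisfy (1).

Call $w$ *safe* if it has lost at least as much mass on $B$ as on $G$, that is,
$$\sum_G(1/N-w_i)\le\sum_B(1/N-w_i).$$
Safe weights have $\sum_Gw_i\ge1-2\beta$. We measure the influence of the bad points by
$$P_w=\sum_Bw_i\,\xi_i^{\otimes2}.$$
Finally, let $\zeta=K_2(\varepsilon L^2+\Delta)$, with $K_2$ large enough for the next two lemmas. The algorithm does not use $\zeta$.

The first lemma says that $P_w$ controls the error, and that the observable operator $H_w$ approximates $P_w$.

**Lemma 3.** *If $w$ is safe, then for every unit $A$,*
$$\langle A,\mu_w-C\rangle^2\le O(\varepsilon^2L^2)+8\beta P_w[A].\tag{5}$$
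*Moreover,*
$$\tfrac12P_w-\zeta\preceq H_w\preceq P_w+\zeta .\tag{6}$$

*Proof.* We have $|w|\langle A,\mu_w-C\rangle=\sum_iw_i\langle A,\xi_i\rangle$. The sum over $G$ is $O(\varepsilon L)$ by (1) and (4). The sum over $B$ has absolute value at most $\sqrt{\beta P_w[A]}$ by Cauchy–Schwarz. Since $|w|\ge1/2$, this proves (5). Next,
$$H_w[A]=P_w[A]+\Big(\sum_Gw_i\langle A,\xi_i\rangle^2-2\Big)-|w|\langle A,\mu_w-C\rangle^2 .$$
The bracket is $O(\varepsilon L^2+\Delta)$ by (1) and (4). Now (6) follows from (5) and $8\beta\le1/2$. ∎

The second lemma says that the filter removes the influence of the bad points in whatever direction it is given.

**Lemma 4.** *If $w$ is safe and $A\in\mathrm{Sym}$, then $w'=\mathrm{Filter}(w,A)$ is safe, $H_{w'}\preceq H_w$, and $P_{w'}[A]\le\zeta\|A\|_F^2$.*

*Proof.* For every $M\in\mathrm{Sym}$,
$$H_w[M]=\min_{a\in\mathbb R}\sum_iw_i(\langle M,Y_i\rangle-a)^2-2\|M\|_F^2 .$$
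So $w'\le w$ implies $H_{w'}\preceq H_w$.

For the other claims we may assume that $A$ is unit. By (1) and (4), $\frac1N\sum_G\langle A,\xi_i\rangle^2\le12$. The fraction of all $a_i$ farther than $L$ from $\langle A,C\rangle$ is therefore at most $12/L^2+\beta<1/2$. Hence $|\hat a-\langle A,C\rangle|\le L$. For $i\in G$ this gives
$$\tau_i\le4(|q_i|-L)_+^2\le4(q_i^2-L^2)_+,$$
and so $\frac1N\sum_G\tau_i\le4\theta$.

The mass removed from point $i$ is $w_i\min(1,s\tau_i)$, which lies between $s\tau_iw_i'$ and $s\tau_i/N$. If $s=0$, nothing is removed. If $s>0$, then $\sum_iw_i'\tau_i=8\theta$ by continuity. The total mass removed is then at least $8s\theta$, of which at most $4s\theta$ comes from $G$. Thus $w'$ is safe.

Finally, $|\langle A,\xi_i\rangle|\le\sqrt{\tau_i}+4L$ for every $i$. Hence $P_{w'}[A]\le16\theta+32\beta L^2\le\zeta$. ∎

The third lemma shows that one random direction per round is enough. Let $\Phi(w)=\sum_hh_+^{2p+1}$, summed over the eigenvalues $h$ of $H_w$, and let $\lambda=300\zeta$.

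**Lemma 5.** *If $w$ is safe, $A=H_w^{\,p}\,\Gamma$ and $w'=\mathrm{Filter}(w,A)$, then*
$$\mathbb E\,\Phi(w')\le\tfrac12\Phi(w)+\tfrac12m\lambda^{2p+1}.$$

*Proof.* Let $U=H_w^{2p}\succeq0$, the covariance operator of $A$. Let $u$ be a unit eigenvector of $H_{w'}$ with eigenvalue $h'$. By (6), $h'+\zeta\ge0$. If $h'>0$, then Lemma 4 and Jensen's inequality give $(h')^{2p}\le(H_w[u])^{2p}\le U[u]$. So in all cases $(h'_+)^{2p+1}\le(h'+\zeta)\,U[u]$. Summing over an orthonormal eigenbasis and using (6),
$$\Phi(w')\le\operatorname{tr}\big(U(H_{w'}+\zeta)\big)\le\operatorname{tr}(UP_{w'})+2\zeta\operatorname{tr}U.\tag{7}$$

Each $\langle A,\xi_i\rangle$ is a centered Gaussian with variance $\sigma_i^2=U[\xi_i]$. The event $E_i=\{|\langle A,\xi_i\rangle|<\sigma_i/8\}$ therefore has probability at most $1/8$. Although $w'$ depends on $A$, we always have
$$w_i'\sigma_i^2\le64\,w_i'\langle A,\xi_i\rangle^2+w_i\sigma_i^2\,\mathbf 1_{E_i}.$$
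Sum over $B$ and take expectations. By Lemma 4 and $\mathbb E\|A\|_F^2=\operatorname{tr}U$,
$$\mathbb E\operatorname{tr}(UP_{w'})\le64\zeta\operatorname{tr}U+\tfrac18\operatorname{tr}(UP_w).$$
Insert this in (7), and use $P_w\preceq2(H_w+\zeta)$ from (6). With $h$ ranging over the eigenvalues of $H_w$,
$$\mathbb E\,\Phi(w')\le\sum_hh^{2p}\Big(\frac h4+67\zeta\Big)\le\sum_hh^{2p}\,\frac{h+\lambda}4\le\frac12\sum_h\max(h,\lambda)^{2p+1}.$$
The last step uses $h\ge-\zeta\ge-\lambda$. The right side is at most $\frac12\Phi(w)+\frac12m\lambda^{2p+1}$. ∎

*Proof of Proposition 2.* For $i\in G$, (2) gives $\operatorname{tr}Y_i=|Vg_i|^2\le N$. So the initial weights are safe, and by Lemma 4 they stay safe. Then (2) gives $S'\succeq\Sigma/2$.

Points of positive weight have $\|Y_i\|_F=\operatorname{tr}Y_i\le N$. Also $\lambda\ge\varepsilon\ge1/N$. So initially $H_w\preceq N^2\le2^{3p}\lambda$, and therefore $\Phi(w)\le2^{9p^2}m\lambda^{2p+1}$. After $9p^2$ rounds, Lemma 5 gives $\mathbb E\,\Phi(w)\le2m\lambda^{2p+1}$. By Markov's inequality, the final weights satisfy $H_w\preceq2\lambda$ except with probability at most $m4^{-p}$.

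In that case $\|P_w\|=O(\zeta)$ by (6). Since $WS'W^\top=\mu_w$, inequality (5) and the AM–GM inequality give, for a suitable $K_3$,
$$\|S'-\Sigma\|_S=\|\mu_w-C\|_F=O\big(\varepsilon L+\sqrt{\varepsilon\Delta}\big)\le\gamma+\Delta/12 .$$
From $\Delta\le\min(1,2\eta)$ we get $(1+\eta)\Delta\le3\eta$. By (3) and $\gamma\le1/4$,
$$\|S'-\Sigma\|_\Sigma\le(1+\eta)(\gamma+\Delta/12)\le\gamma+\eta/2 .\qquad∎$$

## 4. Proof of the theorem

**Initialization.** Let $\eta_t=\|S_t-\Sigma\|_\Sigma$. By (2), $S_1\succeq\Sigma/2$. At most $|B|$ points are longer than every point of $G$, and these are all omitted from $S_1$. So (2) also gives $S_1\preceq N\|\Sigma\|I\preceq\kappa N\Sigma$. Hence $\eta_1\le\kappa N\sqrt d$.

**Success probability.** By induction, Proposition 2 applies to every call. The probability that some call fails is at most $\sum_tm/(Nt)^2\le2/N\le0.001$. Including Lemma 1, the total failure probability is below $0.01$. From now on assume that $\eta_{t+1}\le\eta_t/2+\gamma$ in every call.

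**Termination.** We have $\eta_t\le2^{1-t}\eta_1+2\gamma$ and $\gamma\ge1/N$. So, unless the algorithm stops earlier, $\eta_t,\eta_{t+1}\le3\gamma$ for some $t=O(\log(\kappa N))$. Then (3) gives $\|S_{t+1}-S_t\|_{S_t}\le2(\eta_t+\eta_{t+1})\le12\gamma$, and the algorithm stops.

**Accuracy.** Whenever the algorithm stops, (3) gives
$$\eta_t/2-\gamma\le\eta_t-\eta_{t+1}\le\|S_{t+1}-S_t\|_\Sigma\le12\gamma(1+\eta_t).$$
Since $12\gamma\le1/4$, we conclude that $\eta_t\le52\gamma=O(\varepsilon\log(1/\varepsilon))$.

**Running time.** Let $X$ have columns $x_i$. Since $T=\Omega(Nd)$ and $Nd\ge d^3$, products, inverses and Cholesky factorizations of $d\times d$ matrices cost $O(T)$. So do the following two operations.

- *Given $c\in\mathbb R^N$, compute $\sum_ic_iY_i$.* The matrix $\sum_ic_ix_ix_i^\top$ equals $X_+X_+^\top-X_-X_-^\top$, where $X_\pm$ has columns $\sqrt{(\pm c_i)_+}\,x_i$. Multiply it by $W$ on the left and $W^\top$ on the right.
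- *Given $A\in\mathrm{Sym}$, compute all $\langle A,Y_i\rangle$.* These numbers are $x_i^\top Mx_i$ with $M=W^\top AW$, so it suffices to compute $MX$. This is the gradient in $X$ of $\frac12\langle M,XX^\top\rangle$, so Fact A applies.

The identity
$$H_wA=\sum_iw_i\langle A,Y_i\rangle Y_i-|w|\langle A,\mu_w\rangle\mu_w-2A$$
now shows that applying $H_w$ costs $O(T)$. In Filter, the function $s\mapsto\sum_iw_i\tau_i(1-s\tau_i)_+$ decreases to zero and is piecewise linear, with breakpoints $1/\tau_i$. Sorting and prefix sums find both $\hat a$ and $s$ in time $O(N\log N)$.

A round therefore costs $O(pT)$, and Refine costs $O(p^3T)$. There are $O(\log(\kappa N))$ calls, each with $p=O(\log(N\log(\kappa N)))$. This proves the theorem, given Lemma 1. ∎

## 5. Proof of Lemma 1

Empirical fourth moments have heavy upper tails. Already for $d=1$, one large sample causes a constant deviation with probability $e^{-O(\sqrt N)}$. (For this reason, the tail bound $2\exp(-cN\min(t^2,\sqrt t))$ used in the net argument in Appendix B of the arXiv version of [LY20] does not hold as stated.) We avoid the problem by assigning a few uncorrupted points to $B$.

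Fix a unit $A$ with eigenvalues $\alpha_j$. Then $q=\langle A,Z_1\rangle$ is distributed as $\sum_j\alpha_j(z_j^2-1)$, with independent standard Gaussians $z_j$. Hence $\mathbb Eq=0$ and $\mathbb Eq^2=2$. It follows that $\mathbb EZ_1^{\otimes2}=2$ and $\mathbb E\|Z_1\|_F^2=2m$.

**Lemma 6.** *There are $v_1,\dots,v_N\in(0,1]$, depending on $Z_1,\dots,Z_N$, such that*
$$\frac1N\sum_iv_iZ_i^{\otimes2}\preceq2+2\varepsilon L\quad\text{always},\qquad\text{and}\qquad\mathbb E\sum_i(1-v_i)\le\frac{\varepsilon N}2 .$$

*Proof.* Let $\delta=\varepsilon L\le1$. Start with the operator $D_0=\delta N$, and define in turn
$$Q_i=D_{i-1}+2+\delta,\qquad r_i=Q_i^{-1}[Z_i],\qquad v_i=\frac1{1+r_i},\qquad D_i=Q_i-v_iZ_i^{\otimes2}.$$
The eigenvalues of $Q_i^{-1/2}D_iQ_i^{-1/2}$ are $1,\dots,1$ and $1-v_ir_i=v_i$. So by induction every $D_i$ is positive definite. The first claim follows because $D_N=(2+2\delta)N-\sum_iv_iZ_i^{\otimes2}$.

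Using $\ln(1+x)\le x$ twice,
$$\ln\frac{\det D_i}{\det D_{i-1}}=-\ln\det\big(1-(2+\delta)Q_i^{-1}\big)-\ln(1+r_i)\ge(2+\delta)\operatorname{tr}Q_i^{-1}-r_i .$$
Since $Z_i$ is independent of $Q_i$, we have $\mathbb Er_i=2\,\mathbb E\operatorname{tr}Q_i^{-1}$. So the right side has expectation $\frac\delta2\mathbb Er_i$. The left sides telescope, and their sum is at most $m\ln(4/\delta)\le mL/4$ because $D_N\preceq4N$. Therefore
$$\mathbb E\sum_i(1-v_i)\le\sum_i\mathbb Er_i\le\frac m{2\varepsilon}\le\frac{\varepsilon N}2.\qquad∎$$

*Proof of Lemma 1.* For $|x|\le1/4$ we have $\mathbb Ee^{x(z_j^2-1)}=e^{-x}(1-2x)^{-1/2}\le e^{2x^2}$. Thus $\mathbb Ee^{\pm q/4}\le e^{1/8}$, so $\Pr(|q|>t)\le3e^{-t/4}$ and
$$\mathbb E(q^2-L^2)_+\le\int_L^\infty6te^{-t/4}\,dt=O(\varepsilon L).$$
Let $\bar q$ denote $q$ clipped to $[-L,L]$. For $k=1,2$,
$$|q^k-\bar q^{\,k}|\le L^{k-2}(q^2-L^2)_+ .\tag{8}$$
In particular, $\mathbb E\bar q^{\,k}=\mathbb Eq^k+O(\varepsilon L^{k-1})$.

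The map $q\mapsto\bar q^{\,k}$ is $kL^{k-1}$-Lipschitz, and $\sqrt{2m/N}\le2\varepsilon$. Apply Markov's inequality to Fact B for $k=1,2$, and to Lemma 6. With probability at least $0.997$, we have $\sum_i(1-v_i)\le500\varepsilon N$ and, simultaneously for all unit $A$,
$$\frac1N\sum_{i=1}^N\bar q_i^{\,k}=\mathbb Eq^k+O(\varepsilon L^{k-1})\qquad(k=1,2).\tag{9}$$

Let $G$ consist of the uncorrupted indices with $v_i\ge1/2$, and let $B$ be its complement. Then $|B|\le1001\varepsilon N=\beta N$. Since $(q^2-L^2)_+=q^2-\bar q^{\,2}$,
$$\frac1{2N}\sum_G(q_i^2-L^2)_+\le\frac1N\sum_iv_i(q_i^2-\bar q_i^{\,2})\le\frac1N\sum_iv_iq_i^2-\frac1N\sum_i\bar q_i^{\,2}+\frac{L^2}N\sum_i(1-v_i).$$
By Lemma 6 and (9), the right side is at most $(2+2\varepsilon L)-(2-O(\varepsilon L))+500\varepsilon L^2=O(\varepsilon L^2)$. This proves the first estimate in (1) and fixes $K_1$.

Finally, let $w$ be weights with $\sum_Gw_i\ge1-2\beta$. By (8) and $|\bar q_i|\le L$,
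$$\Big|\sum_Gw_iq_i^k-\frac1N\sum_{i=1}^N\bar q_i^{\,k}\Big|\le L^{k-2}\theta+2\beta L^k=O(\varepsilon L^k).$$
Together with (9), this gives the other two estimates in (1). ∎

## References

- **[BS83]** W. Baur, V. Strassen. The complexity of partial derivatives. *Theoret. Comput. Sci.* 22 (1983).
- **[BSS12]** J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).
- **[CDGW19]** Y. Cheng, I. Diakonikolas, R. Ge, D. Woodruff. Faster algorithms for high-dimensional robust covariance estimation. COLT 2019. arXiv:1906.04661.
- **[DHL19]** Y. Dong, S. Hopkins, J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. NeurIPS 2019.
- **[DKK+16]** I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, A. Stewart. Robust estimators in high dimensions without the computational intractability. FOCS 2016. arXiv:1604.06443.
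- **[DKKLT21]** I. Diakonikolas, D. Kane, D. Kongsgaard, J. Li, K. Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. arXiv:2106.08537.
- **[DKP20]** I. Diakonikolas, D. Kane, A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. arXiv:2007.15618.
- **[DKPP22]** I. Diakonikolas, D. Kane, A. Pensia, T. Pittas. Streaming algorithms for high-dimensional robust statistics. arXiv:2204.12399.
- **[DKPP23]** I. Diakonikolas, D. Kane, A. Pensia, T. Pittas. Nearly-linear time and streaming algorithms for outlier-robust PCA. arXiv:2305.02544.
- **[JLT20]** A. Jambulapati, J. Li, K. Tian. Robust sub-Gaussian principal component analysis and width-independent Schatten packing. NeurIPS 2020.
- **[LT91]** M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
- **[LY20]** J. Li, G. Ye. Robust Gaussian covariance estimation in nearly-matrix multiplication time. NeurIPS 2020. arXiv:2006.13312.
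- **[ORT26]** R. I. Oliveira, Z. F. Rico, P. Thompson. The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting. arXiv:2611.14966.
- **[SV13]** N. Srivastava, R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41 (2013).
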